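# A short proof of Dvoretzky's theorem for subspaces of $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paouris and Valettas proved that, for $p>2$, every $n$-dimensional subspace of $L_p$ contains a $(1+\varepsilon)$-Euclidean subspace of dimension $c_p\min\{\varepsilon^2n,(\varepsilon n)^{2/p}\}$. They also proved a matching two-level concentration inequality. We derive both results from the fact that one explicit function is $1$-Lipschitz. The proof uses no nets, chaining or high-moment estimates, and it improves the dependence on $p$.

## 1. Introduction

All spaces are real, and $|x|$ is the Euclidean norm. Throughout, $Z$ is a standard Gaussian vector in $\mathbb R^n$, and $G$ is an $n\times k$ matrix with independent standard Gaussian entries.

A measure $\mu$ on $S^{n-1}$ is *isotropic* if $\int\langle x,\theta\rangle^2\,d\mu(\theta)=|x|^2$ for all $x$. For such a measure put
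$$
\|x\|_s=\Big(\int|\langle x,\theta\rangle|^s\,d\mu(\theta)\Big)^{1/s}.
$$
By Lewis's theorem [L], every $n$-dimensional subspace of $L_p$ is isometric to $(\mathbb R^n,\|\cdot\|_p)$ for some isotropic $\mu$. This representation is called *Lewis position*. The appendix recalls the proof.

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. Let $2<p<\infty$ and $0<\varepsilon<1$, let $X$ be an $n$-dimensional subspace of $L_p$, and set*
$$
K=c\,\min\Big\{\frac{\varepsilon^2n}{p\,4^p},\ p\,(\varepsilon n)^{2/p}\Big\}.
$$

**(a)** *The space $\ell_2^k$ embeds into $X$ with distortion at most $1+\varepsilon$ for some $k\ge K/2$.*

*If $X=(\mathbb R^n,\|\cdot\|_p)$ is in Lewis position, the following also hold.*

**(b)** *We have $\operatorname{Var}\|Z\|_p\le Cp^22^p\,n^{2/p-1}$ and*
$$
\mathbb P\Big(\big|\|Z\|_p-\mathbb E\|Z\|_p\big|>\varepsilon\,\mathbb E\|Z\|_p\Big)\le 3e^{-K}.
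$$

**(c)** *Let $A$ be the average of $\|\cdot\|_p$ over $S^{n-1}$. If $1\le k\le K$, then with probability at least $1-e^{-K}$ a Haar-random $k$-dimensional subspace $F$ satisfies*
$$
(1+\varepsilon)^{-1}A|x|\le\|x\|_p\le(1+\varepsilon)A|x|\qquad\text{for all }x\in F.
$$

### Previous results

The method of Figiel, Lindenstrauss and Milman [FLM] gives dimension $c_p\varepsilon^2n^{2/p}$. Apart from the dependence on $p$, Theorem 1 is due to Paouris and Valettas: parts (a), (b) and (c) are Theorems 1.1, 1.2 and 4.2 of [PV]. Their proof has four stages:

1. Pisier's Gaussian inequality is extended to the increments $f(Gu)-f(Gv)$, and applied to $f=\|\cdot\|_p^p$.
2. All moments of $|\nabla f|$ are bounded using the logarithmic Sobolev inequality.
3. The moment bounds are converted into two-level tail bounds for the increments.
4. These bounds are chained over an infinite sequence of nets, with weights depending on $p$.

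Their variance bound also uses a negative-moment theorem of Klartag and Vershynin.

The case $X=\ell_p^n$ is due to Paouris, Valettas and Zinn [PVZ]. The simplest earlier proof I know in this case is Fresen's [F], which also covers Lorentz spaces. He restricts $f$ to a convex set where its gradient is small and extends the restriction to a Lipschitz function. He then applies Schechtman's uniform deviation theorem [S], which is proved by chaining, and controls the exceptional event and the medians separately. Extensions of the $\ell_p^n$ estimate to subgaussian matrices [ACS, AV] use generic chaining. The recent theorem of Klartag and Moshe [KM] applies to all normed spaces, but gives dimensions logarithmic in $n$.

### What is new

Let $\sigma_s=(\mathbb E|g|^s)^{1/s}$ for a standard Gaussian variable $g$. For $p\ge2$ set
$$
q=2p-2,\qquad M=\sigma_p\,n^{1/p},\qquad R=\sigma_q\,n^{1/q}.
$$
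All parts of Theorem 1 come from one inequality and its proof.

**Theorem 2.** *Let $\mu$ be isotropic, $p\ge2$, $k\ge1$ and $t\ge0$. With probability at least $1-e^{-t^2/2}$,*
$$
\max_{u\in S^{k-1}}\Big|\,\|Gu\|_p^p-M^p\Big|\ \le\ \big(R+\sqrt k+t+2\big)^p-R^p .
$$

For $t=1$ the right side is at most $C_p(\sqrt{nk}+k^{p/2})$, while $M^p=\sigma_p^p\,n$. Requiring the error to be at most $\varepsilon M^p$ gives the dimension $c_p\min\{\varepsilon^2n,(\varepsilon n)^{2/p}\}$ at once.

The new observation is that
$$
\Phi(x)=\max\Big\{\|x\|_q,\ \big(R^p+\big|\|x\|_p^p-M^p\big|\big)^{1/p}\Big\}
$$
is $1$-Lipschitz on all of $\mathbb R^n$. Two-level concentration of the norm is then just ordinary Gaussian concentration of $\Phi$. No truncation is needed, and only the second moment of $|\nabla f|$ enters. A single upper bound on $\Phi$ controls $\|Gu\|_p$ from both sides, and that bound follows from a short Gaussian interpolation, given in full below.

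The dimension in (a) and (c) also improves on [PV]. Their general bound loses a factor of roughly $p^{-p}$, and for larger $\varepsilon$ they obtain $p^{-1}(\varepsilon n)^{2/p}$. Our term $p(\varepsilon n)^{2/p}$ matches the upper bound for random subspaces of $\ell_p^n$ (see [PVZ] and [PV, §5]). For $\ell_p^n$ itself, this term was obtained in [F].

## 2. Standard facts

We use three textbook facts about Gaussian vectors.

* **Poincaré inequality** [BLM, §3.7]. If $\phi$ is locally Lipschitz, then $\operatorname{Var}\phi(Z)\le\mathbb E|\nabla\phi(Z)|^2$.

* **Concentration** [BLM, §5.4]. If $\phi$ is $1$-Lipschitz and $t\ge0$, then $\mathbb P(\phi(Z)>\mathbb E\phi(Z)+t)\le e^{-t^2/2}$.

* **Integration by parts, in interpolation form** [V, §7.2]. Let $U,V$ be independent centered Gaussian vectors with covariance matrices $\Sigma_U,\Sigma_V$. If $H\in C^2$ has bounded first and second derivatives, then
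$$
\mathbb EH(U)-\mathbb EH(V)=\frac12\int_0^1\mathbb E\operatorname{tr}\Big[(\Sigma_U-\Sigma_V)\,\nabla^2H\big(\sqrt\tau\,U+\sqrt{1-\tau}\,V\big)\Big]\,d\tau. \tag{1}
$$

Summing the isotropy condition over an orthonormal basis gives $\mu(S^{n-1})=n$. Hence, for $s\ge2$,
$$
\mathbb E\|Z\|_s^s=n\sigma_s^s\qquad\text{and}\qquad\|x\|_s\le|x|. \tag{2}
$$
The identity follows from Fubini's theorem. The inequality follows by integrating $|\langle x,\theta\rangle|^s\le|x|^{s-2}\langle x,\theta\rangle^2$. In particular, $M^p=\mathbb E\|Z\|_p^p$ and $R^q=\mathbb E\|Z\|_q^q$.

## 3. Proof of Theorem 2

**Lemma 3.** *The function $\Phi$ is $1$-Lipschitz, and $\mathbb E\Phi(Z)\le R+2$.*

*Proof.* Let $f(x)=\|x\|_p^p$, a $C^1$ function, and let $v$ be a unit vector. As in [PV], Cauchy–Schwarz and isotropy give
$$
|\langle\nabla f(x),v\rangle|\le p\int|\langle x,\theta\rangle|^{p-1}|\langle v,\theta\rangle|\,d\mu(\theta)\le p\,\|x\|_q^{p-1}. \tag{3}
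$$

Fix $x$ and put $a=\Phi(x)$. By (2), $\|x+sv\|_q\le a+s$ for all $s\ge0$. So (3) gives, for every $d\ge0$,
$$
R^p+|f(x+dv)-M^p|\le a^p+\int_0^dp\,(a+s)^{p-1}\,ds=(a+d)^p .
$$
Both terms defining $\Phi(x+dv)$ are therefore at most $a+d$. Thus $\Phi$ is $1$-Lipschitz.

For the mean, the Poincaré inequality together with (2) and (3) gives
$$
\operatorname{Var}\|Z\|_q\le1,\qquad \operatorname{Var}f(Z)\le p^2\,\mathbb E\|Z\|_q^q=(pR^{p-1})^2. \tag{4}
$$
We have $\mathbb E\|Z\|_q\le R$, and by concavity $(R^p+y)^{1/p}\le R+y/(pR^{p-1})$ for $y\ge0$. Hence
$$
\Phi(Z)\le R+\big|\|Z\|_q-\mathbb E\|Z\|_q\big|+\frac{|f(Z)-\mathbb Ef(Z)|}{pR^{p-1}} .
$$
By (4), each of the last two terms has expectation at most $1$. ∎

The next lemma goes back to Chevet and Gordon [G] for norms. For general Lipschitz functions it is a special case of Khaoulani's inequality [K, Theorem 2]. We prove it using the smooth maximum, as in Chatterjee's proof of the Sudakov–Fernique inequality [C].

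**Lemma 4.** *If $\phi:\mathbb R^n\to\mathbb R$ is $1$-Lipschitz, then*
$$
\mathbb E\max_{u\in S^{k-1}}\phi(Gu)\le\mathbb E\phi(Z)+\sqrt k .
$$

*Proof.* By monotone convergence, it suffices to bound the maximum over an arbitrary finite set $u_1,\dots,u_N\in S^{k-1}$. By mollifying, we may assume that $\phi$ is smooth with bounded second derivatives.

Let $g\in\mathbb R$ and $h\in\mathbb R^k$ be standard Gaussian, with $G,Z,g,h$ independent. Define Gaussian vectors $U,V\in(\mathbb R^n\times\mathbb R)^N$ by
$$
U_i=(Gu_i,\ g),\qquad V_i=(Z,\ \langle h,u_i\rangle).
$$
The $(i,j)$ block of $\Sigma_U-\Sigma_V$ is
$$
(1-\langle u_i,u_j\rangle)\begin{pmatrix}-I_n&0\\0&1\end{pmatrix},
$$
which vanishes when $i=j$.

For $\beta>0$ let
$$
H\big((x_i,s_i)_{i\le N}\big)=\frac1\beta\log\sum_{i=1}^Ne^{\beta(\phi(x_i)+s_i)} .
$$
Write $w_i=e^{\beta(\phi(x_i)+s_i-H)}>0$ and $b_i=(\nabla\phi(x_i),1)$. For $i\ne j$, the $(i,j)$ block of $\nabla^2H$ is $-\beta w_iw_j\,b_ib_j^{\mathsf T}$. The trace in (1) therefore equals
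$$
-\beta\sum_{i\ne j}w_iw_j\,\big(1-\langle u_i,u_j\rangle\big)\big(1-\langle\nabla\phi(x_i),\nabla\phi(x_j)\rangle\big).
$$
This is nonpositive because $|u_i|=1$ and $|\nabla\phi|\le1$. Hence $\mathbb EH(U)\le\mathbb EH(V)$.

As $\beta\to\infty$, $H$ converges uniformly to $\max_i(\phi(x_i)+s_i)$. Since $\mathbb Eg=0$, we obtain
$$
\mathbb E\max_i\phi(Gu_i)\le\mathbb E\phi(Z)+\mathbb E\max_i\langle h,u_i\rangle\le\mathbb E\phi(Z)+\mathbb E|h| .
$$
Finally, $\mathbb E|h|\le\sqrt k$. ∎

*Proof of Theorem 2.* By Lemma 3, $\max_{u\in S^{k-1}}\Phi(Gu)$ is a $1$-Lipschitz function of $G\in\mathbb R^{nk}$. By Lemmas 3 and 4, its mean is at most $R+2+\sqrt k$. By concentration, with probability at least $1-e^{-t^2/2}$, every $u\in S^{k-1}$ satisfies
$$
R^p+\big|\|Gu\|_p^p-M^p\big|\le\Phi(Gu)^p\le\big(R+\sqrt k+t+2\big)^p .
$$
Subtracting $R^p$ finishes the proof. ∎

## 4. Proof of Theorem 1

It remains to choose the parameters. We allow $p=2$ in this computation, because part (c) uses that case.

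Put $\eta=\varepsilon/8$ and $\delta=pR^{p-1}/M^p$. By Stirling's formula, $\sigma_s^s$ is within absolute constant factors of $(s/e)^{s/2}$ for $s\ge2$. So $\sigma_p$ is of order $\sqrt p$, and $\sigma_q^q/\sigma_p^{2p}$ is of order $2^p/p$. Thus, for an absolute constant $C_0\ge1$,
$$
\delta\le C_0\sqrt{p\,2^p/n},\qquad 4/\sigma_p\le C_0/\sqrt p .
$$

For $\rho\ge0$, the difference $(R+\rho)^p-R^p$ is at most $p\rho\,(4R/3)^{p-1}$ if $\rho\le R/3$, and at most $(4\rho)^p$ otherwise. Since $4/3<\sqrt2$,
$$
\frac{(R+\rho)^p-R^p}{M^p}\le\max\Big\{C_0\,\rho\sqrt{\frac{p\,4^p}{n}},\ \ \frac1n\Big(\frac{C_0\,\rho}{\sqrt p}\Big)^p\Big\}. \tag{5}
$$
Take $c=(40C_0)^{-2}$ in the definition of $K$, and let $\rho=5\sqrt K$. Then both terms on the right of (5) are at most $\eta$. In particular, $\delta\le\eta$ whenever $K\ge1$.

Let $1\le k\le K$. Apply Theorem 2 with $t=2\sqrt K$, so that $\sqrt k+t+2\le\rho$. Since $|y-1|\le|y^p-1|$ for $y\ge0$, we get
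$$
\mathbb P\Big((1-\eta)M\le\|Gu\|_p\le(1+\eta)M\ \text{ for all }u\in S^{k-1}\Big)\ge1-e^{-2K}. \tag{6}
$$
The same numerical inequality and (4) give, for any value of $K$,
$$
\mathbb E\big(\|Z\|_p-M\big)^2\le\delta^2M^2. \tag{7}
$$
Consequently,
$$
(1-\eta)M\le\mathbb E\|Z\|_p\le(1+\eta)M\qquad\text{if }K\ge1. \tag{8}
$$
Put $\lambda=(1+\eta)/(1-\eta)$, and note that $\lambda^2=1+4\eta/(1-\eta)^2\le1+\varepsilon$.

**(a)** Put $X$ in Lewis position. If $K<1$, take $k=1$. Otherwise take $k=\lfloor K\rfloor\ge K/2$. By (6), with positive probability $G:\ell_2^k\to X$ has distortion at most $\lambda\le1+\varepsilon$.

**(b)** By (7),
$$
\operatorname{Var}\|Z\|_p\le\delta^2M^2\le Cp^22^pn^{2/p-1}.
$$
The tail bound is trivial if $K<1$. If $K\ge1$, use (6) with $k=1$ together with (8). With probability at least $1-e^{-2K}$, the ratio $\|Z\|_p/\mathbb E\|Z\|_p$ lies in $[\lambda^{-1},\lambda]\subset[1-\varepsilon,1+\varepsilon]$.

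**(c)** Since $k\le K\le n$, the range $F$ of $G$ is almost surely $k$-dimensional. It is Haar distributed by rotation invariance. Polar coordinates give $A=\mathbb E\|Z\|_p/\mathbb E|Z|$.

Apply (6) and (8) with exponent $p$, and again with exponent $2$, for which $\|\cdot\|_2=|\cdot|$. The second application is allowed because the value of $K$ for exponent $2$ is $c\varepsilon^2n/32$, which is at least its value for $p$. With probability at least $1-2e^{-2K}\ge1-e^{-K}$, every $u\in S^{k-1}$ satisfies
$$
\frac{\|Gu\|_p}{A\,|Gu|}=\frac{\|Gu\|_p}{\mathbb E\|Z\|_p}\cdot\frac{\mathbb E|Z|}{|Gu|}\in[\lambda^{-2},\lambda^2].
$$
Part (c) follows by homogeneity. ∎

## Appendix: Lewis position

This is the standard variational proof of Lewis's theorem [L], for $p\ge2$.

Let $X\subset L_p(\nu)$ have dimension $n$. Among all $\xi=(\xi_1,\dots,\xi_n)\in X^n$ with $\int|\xi|^p\,d\nu=n$, choose one maximizing $|\det\xi|$, where the determinant is taken relative to a fixed basis of $X$. A maximizer exists by compactness, and it is a basis of $X$.

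By homogeneity, for every $n\times n$ matrix $B$ the function
$$
s\longmapsto\log\det(I+sB)-\frac np\log\int|(I+sB)\xi|^p\,d\nu
$$
has a local maximum at $s=0$. Differentiating at $s=0$ with $B=xx^{\mathsf T}$ gives
$$
|x|^2=\int|\xi|^{p-2}\langle x,\xi\rangle^2\,d\nu .
$$
Let $\mu$ be the image of the measure $|\xi|^p\,d\nu$ under the map $\xi/|\xi|$. The last identity says that $\mu$ is isotropic. Moreover,
$$
\int|\langle x,\theta\rangle|^p\,d\mu(\theta)=\int\Big|\sum_ix_i\xi_i\Big|^p\,d\nu ,
$$
so $x\mapsto\sum_ix_i\xi_i$ is an isometry from $(\mathbb R^n,\|\cdot\|_p)$ onto $X$. ∎
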